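\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\pf}{\noindent\textit{Proof.}\quad}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\rem}{\medskip\noindent\textit{Remark.}\quad}
\begin{document}

\begin{center}
\textbf{\large Circuit Preserving Maps from Matroids onto Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

A \textit{circuit injection} of a matroid $M$ onto a graph $H$ is a bijection of the elements of $M$ onto the edges of $H$ which takes circuits to circuits. It is \textit{trivial} if its inverse does the same. In Chapter 1 we give a criterion for triviality which holds for every 3-connected matroid. It implies that every sign-preserving circuit injection of a 3-connected oriented matroid onto a digraph is trivial. Without signs there are exceptions, and in Chapter 2 we find all of them among internally 4-connected regular matroids. They are exactly the maps from the bond matroid of a triangulation of the projective plane onto the dual graph. This gives a one-way form of Whitney's planarity criterion: the bonds of a 4-connected graph $G$ can all be realized as circuits of a single graph on the same edges if and only if $G$ is planar or triangulates the projective plane. The main step is to determine, on all closed surfaces, the triangulations in which every bond is dual to a single circuit.

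\begin{center}
\textbf{INTRODUCTION AND PRELIMINARY DEFINITIONS}
\end{center}

Whitney showed that a 3-connected graph is determined by its circuits [15], and that a graph is planar exactly when its bonds are the circuits of some graph [14]. Both theorems concern maps which preserve circuits in both directions. Sanders and Sanders [9] proved that one direction suffices in the first theorem: every circuit injection of a 3-connected graph onto a graph is trivial. In [7] Sanders looked for a matroid analogue, and showed that no amount of connectivity gives one when the image is an arbitrary binary matroid. For graphic images he later proved triviality when $M$ is vertically 4-connected [8, Theorem 5]. That hypothesis essentially excludes triads, and we shall see that triads are where the exceptions occur.

The closest other work is that of Crenshaw and Oxley [4] on matroids whose circuits have consistent cyclic orderings. A circuit injection onto a graph provides such orderings. They prove that 4-connected regular matroids of this kind are graphic. Following Wagner [13], they also characterize graphic matroids by the behavior of theta subgraphs, and our use of thetas is related to theirs. The topological property studied in Chapter 2 is a discrete form of unicoherence. It is classical that the sphere and the projective plane are the only unicoherent closed surfaces. This does not settle the discrete question, which has positive examples on every nonorientable surface.

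All graphs and matroids are finite, graphs have no isolated vertices, and matroid terminology follows [6]. Given a circuit injection $f:M\to H$ we identify $E(M)$ with $E(H)$. For each set $X$ of elements, $f$ restricts to a circuit injection of $M|X$ onto the subgraph with edge set $X$. The \textit{star} of a vertex is the set of edges incident with it. A \textit{bond} is a minimal nonempty edge cut. A 3-connected matroid is \textit{internally 4-connected} if every 3-separation has a side with exactly three elements. We assume that 3-connected matroids have at least four elements. A \textit{theta} of $M$ is a set $\Theta$ such that $M|\Theta$ is a series extension of $U_{1,3}$. Its three series classes are its \textit{branches}, and the union of any two branches is a circuit.

\section{CIRCUIT INJECTIONS FROM 3-CONNECTED MATROIDS}

\begin{lemma}
Let $f:M\to H$ be a circuit injection, where $M$ is connected and has at least two elements. Then $M$ is binary, and every star of $H$ is a cocircuit of $M$ which meets each circuit in $0$ or $2$ elements.
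\end{lemma}

\pf The first assertion is in [8], but the proof is short. A nonbinary matroid has a restriction $X$ of nullity 2, without coloops, having series classes $P_1,\dots,P_q$ with $q\ge4$. Its circuits are the sets $X-P_i$. The mod 2 sum of $X-P_1$ and $X-P_2$ would then be a nonempty even subgraph of $H$ properly contained in the circuit $X-P_3$, which is impossible.

Any two edges of $H$ lie on a circuit, so $H$ has no loops. A star meets each circuit in 0 or 2 elements, and is therefore a disjoint union of cocircuits of the binary matroid $M$. If there were two of these, a circuit containing an element of each would meet the star at least four times. \eop

Let $\Theta$ be a theta of $M$. In the subgraph of $H$ with edge set $\Theta$, each vertex has either two edges from one branch or one edge from each branch. Thus there are $2j$ vertices of degree 3, for some $j\ge1$, and each branch consists of $j$ disjoint paths. We call $j$ the \textit{index} of $\Theta$. If $f$ is trivial, every index is 1.

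\begin{theorem}
A circuit injection of a 3-connected matroid onto a graph is trivial if and only if every theta has odd index.
\end{theorem}

Two lemmas are needed for the proof.

\begin{lemma}
If $f:M\to H$ is a circuit injection and $M$ is connected but not regular, then some theta has even index.
\end{lemma}

\pf A binary matroid which is not regular has a restriction that is a series extension of $F_7$ or $F_7^*$ [1]. We may assume that $M$ is this restriction. In both $F_7$ and $F_7^*$, every 4-element cocircuit is a circuit. So by Lemma 1.1 each star is either a pair in one series class or a transversal of three classes forming a triad. Since $F_7$ has no triads and $H$ is connected, $M$ is a series extension of $F_7^*$.

Deleting any one of the seven series classes leaves a theta. A vertex of degree 3 in $H$ keeps degree 3 in exactly four of these thetas. Hence their indices satisfy $2j_1+\dots+2j_7\equiv0\pmod4$, and some $j_i$ is even. \eop

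\begin{lemma}
Let $M$ be regular, and let $s$ be an element which lies in no cocircuit of size at most $2$. If $M\backslash s$ is connected and has at least two elements, then some circuit of $M\backslash s$ spans $s$.
\end{lemma}

\pf Choose $M$ to be a minimal restriction satisfying the hypotheses. Suppose $M\backslash s$ is not a circuit, and let $N$ be its cosimplification. Let $Y$ be the set of elements $y$ for which $N\backslash y$ is connected. In a connected matroid without series pairs, every circuit contains at least two such elements [6, Section 4.3]. Hence $Y$ contains a cocircuit $R$ of $N$. Otherwise some basis would avoid $Y$, and a fundamental circuit would meet $Y$ exactly once. We have $|R|\ge3$.

Put $Q=M^*$, so that $R$ is a circuit of $Q/s$. Let $r\in R$, and let $T$ be its parallel class in $Q/s$. Then $T\cup s$ is a line of $Q$. If $T$ had rank 1 in $Q$, then $s$ would be neither a loop nor in a parallel pair of $Q/T$, and $M\backslash T$ would contradict minimality. So $r$ lies in a triangle of $Q$ with $s$. Contracting all but three elements of $R$ now gives three distinct 3-point lines through $s$ in a plane. This is an $F_7$ minor, a contradiction. Thus $M\backslash s$ is a circuit, and it spans $s$. \eop

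\noindent\textit{Proof of Theorem 1.1.}\quad Let $f:M\to H$ be nontrivial. We must find a theta of even index, and by Lemma 1.2 we may assume that $M$ is regular.

The cocycle space of a 3-connected binary matroid is spanned by the cocircuits $D$ for which $M\backslash D$ is connected [2]. By Lemma 1.1 the cut space of $H$ is contained in the cocycle space of $M$, and the containment is proper since $f$ is nontrivial. So some such $D$ is not a cut of $H$. Then $D$ contains no star, and every vertex of $H$ is incident with an edge outside $D$.

Choose distinct $d,d'\in D$ and put $M_1=M\backslash(D-\{d,d'\})$. Then $M_1$ is connected, and $d,d'$ are in series in it. The edges $d,d'$ have no common end in $H$. Indeed, if they had, take an edge $e\notin D$ at that end. A circuit of $M_1$ through $d$ and $e$ would contain three edges of one star.

No element $x\notin D$ is in series with $d$ in $M_1$, since $x$ would be a coloop of $M\backslash D$. Also $M\backslash D$ has rank at least 2. So Lemma 1.3 applies to $M_1/d'$ with $s=d$. It gives a circuit $C$ of $M\backslash D$ such that $C\cup\{d,d'\}$ is a theta with $\{d,d'\}$ as a branch. This theta has index 2. \eop

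\begin{corollary}
Let $M$ be a 3-connected oriented matroid and $H$ a digraph on the same elements. If every signed circuit of $M$ is a signed circuit of $H$, then $M$ is the oriented matroid of $H$.
\end{corollary}

\pf Take a theta with branches $A,B,C$ and index $j$. Reorient elements, in both $M$ and $H$, so that its signed circuits are $\pm(A-B)$, $\pm(B-C)$ and $\pm(A-C)$. Then each path of each branch is directed, and each vertex of degree 3 is a source or a sink. The branches thus define three bijections $\alpha,\beta,\gamma$ from the $j$ sources to the $j$ sinks. The permutations $\alpha^{-1}\beta$, $\beta^{-1}\gamma$ and $\gamma^{-1}\alpha$ are $j$-cycles, and their product is the identity. Taking signs shows that $j$ is odd, so Theorem 1.1 applies. \eop

\rem The hypothesis of 3-connectivity cannot be dropped, as the example in [9] shows. In fact the branches of a theta of $M$ form a perfect 1-factorization of a cubic graph. In the same way, for $n\ge4$ a circuit injection onto $K_n$ from a union of $n-1$ internally disjoint paths with common ends is a perfect 1-factorization of $K_n$. So the 2-connected problem contains Kotzig's conjecture (see [3]), which we do not resolve.

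\section{CIRCUIT INJECTIONS FROM REGULAR MATROIDS}

\noindent\textit{Terminology and Statement of Results}\medskip

A \textit{triangulation} is a simplicial triangulation $G$ of a closed connected surface $\Sigma$. Its graph is simple and 3-connected, and its dual graph is cubic. \textit{Genus} always means Euler genus. The edges of any cut of $G$ form vertex-disjoint circuits in the dual, which we call the \textit{curves} of the cut. We say that $G$ is \textit{coherent} if every bond has exactly one curve. Equivalently, the natural map of $M^*(G)$ onto the dual graph is a circuit injection.

A \textit{triangle} is any circuit of length 3. A circuit \textit{splits} $\Sigma$ if it separates $\Sigma$ into two parts, each of positive genus. A \textit{sum} of two triangulations is obtained by removing the interior of a face from each and identifying the two boundaries. Every separating triangle which is not a face exhibits $G$ as a sum.

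\begin{theorem}
Let $M$ be an internally 4-connected regular matroid. A bijection $f:M\to H$ is a nontrivial circuit injection if and only if $M=M^*(G)$ for a triangulation $G$ of the projective plane, $H$ is the dual graph of $G$, and $f$ is the natural map.
\end{theorem}

The smallest example takes $M^*(K_6)$ onto the Petersen graph. We deduce Theorem 2.1 from the following result, which has no connectivity hypothesis.

\begin{theorem}
A triangulation is coherent if and only if it can be built by sums from triangulations of the sphere and of the projective plane.
\end{theorem}

\noindent\textit{Coherent Triangulations}

\begin{lemma}
\textup{(a)} Triangulations of genus at most $1$ are coherent.

\textup{(b)} A sum is coherent if and only if both summands are.

\textup{(c)} Let $G\ne K_4$ be coherent, and let $e$ be an edge in no nonfacial triangle. Then the triangulation $G/e$, obtained by contracting $e$ and merging parallel edges, is coherent.
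\end{lemma}

\pf (a) The curves of a cut are two-sided. On these two surfaces every two-sided simple closed curve separates, so each curve is itself a cut. Hence a bond has only one curve.

(b) Let $G$ be the sum of $G_1$ and $G_2$ along $T$, and color the two shores of a bond of $G$. Since $T$ is a clique, each color induces a connected or empty subgraph of each $G_i$. If $T$ is monochromatic, the bond is a bond of one summand and has the same curves there. Otherwise it induces bonds of both summands. If these have $c_1$ and $c_2$ curves, the bond of $G$ has $c_1+c_2-1$. Conversely, every bond of $G_1$ extends to a bond of $G$: give all of $G_2-T$ one color that occurs on $T$. This works because every component of $G_2-T$ is adjacent to all of $T$. The same holds for $G_2$, and (b) follows.

(c) A bond of $G/e$ lifts to a bond of $G$ with the same number of curves. \eop

Homology is taken with coefficients in $GF(2)$. The intersection form $x\cdot y$ on $H_1(\Sigma)$ is symmetric and nondegenerate, and the dimension of $H_1(\Sigma)$ is the genus. For $X\subseteq V(G)$, let $W(X)$ be the subspace spanned by the circuits of the induced subgraph $G[X]$.

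\begin{lemma}
Let $G$ be coherent and let $X,Y$ partition $V(G)$. Then $H_1(\Sigma)$ is the orthogonal direct sum of $W(X)$ and $W(Y)$. In particular, no nonzero element of $W(X)$ is orthogonal to all of $W(X)$.
\end{lemma}

\pf Disjoint circuits are orthogonal, so it suffices to show that the two subspaces span. Let $\varphi$ be a linear functional vanishing on both. There is a set $F$ of edges with $\varphi(C)=|C\cap F|\bmod 2$ for all circuits $C$. After adding a cut to $F$, we may assume that $F$ is contained in the cut between $X$ and $Y$. Since $F$ meets every face evenly, it is a union of curves of that cut. But the cut is a disjoint union of bonds, each of which is a single curve. So $F$ is a cut and $\varphi=0$. \eop

Call $G$ \textit{prime} if every separating triangle is a face. In a prime coherent triangulation, the class $a$ of a nonfacial triangle is nonzero, so $a\cdot a=1$ by Lemma 2.2.

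A prime triangulation has no vertex cut $S$ of size 3. For let $A$ be a component of $G-S$. The mod 2 boundary of the set of faces meeting $A$ is nonempty and lies in $G[S]$. It would be a separating triangle with vertices on both sides.

\begin{lemma}
In a prime coherent triangulation, no chordless circuit of length $4$ splits the surface.
\end{lemma}

\pf Suppose that $Q=1234$ is such a circuit. Let $\Gamma$ be the subgraph on one side, including $Q$, and let that side have genus $g'>0$. By Euler's formula $\Gamma$ has $3|V(\Gamma)|-7+3g'$ edges. This is too many for a drawing in a disc with $1,2,3,4$ on the boundary. Also, no set of at most three vertices separates a further vertex of $\Gamma$ from $Q$. Under these conditions the two paths theorem [10] gives disjoint paths in $\Gamma$ from 1 to 3 and from 2 to 4. Extend them to a coloring of $\Gamma$ by two connected sets, red containing $1,3$ and blue containing $2,4$. Call this the \textit{linked} coloring of the side.

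Any coloring of a side which agrees with this one on $Q$ pairs up the four edges of $Q$, by following the curves through that side. Making all interior vertices red gives the pairing $\{12,23\},\{34,41\}$, because $Q$ is chordless. Making them all blue gives $\{41,12\},\{23,34\}$. Every component of the interior is adjacent to all of $Q$.

If the linked coloring of one side gives one of these two pairings, use it, and use on the other side the constant interior coloring with the same pairing. Otherwise both linked colorings give the third pairing, and we use them both. In either case the red set and the blue set are connected in $G$, so they determine a bond. The two sides give the same pairing, so this bond has at least two curves, a contradiction. \eop

The next lemma is the main part of the proof.

\begin{lemma}
Let $G$ be prime and coherent, and let $v$ be a vertex such that every edge at $v$ lies in a nonfacial triangle. Then all nonfacial triangles through $v$ are homologous.
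\end{lemma}

\pf Let $L$ be the circuit formed by the neighbors of $v$ in their cyclic order. Its chords in $G$ correspond to the nonfacial triangles through $v$, so every vertex of $L$ is on a chord. The \textit{class} $[e]$ of a chord $e$ is the homology class of its triangle. We use four observations.
\begin{itemize}
\item Every chord satisfies $[e]\cdot[e]=1$.
\item Two chords with no common end have product 1 if they cross, and 0 otherwise. In the latter case we say they are \textit{apart}.
\item The class of a circuit of $G[V(L)]$ is the sum of the classes of the chords it uses.
\item If $v\in X\subseteq V(L)\cup\{v\}$, then $W(X)$ is spanned by the classes of the chords within $X$.
\end{itemize}
Each contradiction below is to the last sentence of Lemma 2.2. We use interval notation for arcs of $L$. An arc \textit{contains} a chord if it contains both ends.

\medskip
FACT 1. If an arc $P$ contains no chord and $c\in V(L)-P$, then all chords from $c$ to $P$ have the same class.

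\medskip
Two consecutive such chords $e,e'$, with the part of $P$ between them, form an induced circuit. Its class $[e]+[e']$ is orthogonal to itself, and so is zero.

Call an arc $[x,y]$ \textit{short} if $xy$ is a chord and the arc contains no other chord. The \textit{class} of a short arc is $[xy]$. Every arc containing a chord includes a short arc.

\medskip
FACT 2. If $[x,y]$ is short, every chord $uc$ with $u\in(x,y)$ has class $[xy]$.

\medskip
The chord $uc$ crosses $xy$. By Fact 1, applied to $[x,y)$ and $(x,y]$, any chord $xc$ or $yc$ has class $[uc]$. So $W(\{v,x,y,u,c\})$ is spanned by $[xy]$ and $[uc]$. Their sum is orthogonal to both, and so is zero.

\medskip
Suppose the lemma is false, and take a short arc $[x,y]$. By Fact 2 the complementary arc $[y,x]$ contains a chord whose class is not $[xy]$. So we may choose a smallest arc $J=[p,q]$ such that $pq$ is a chord and $J$ contains a chord of a different class. Put $b=[pq]$, and order $J$ from left to right, from $p$ to $q$. Call the chords of $J$ other than $pq$ \textit{inner}. The minimality of $J$ gives

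\medskip
FACT 3. An inner chord has the same class as every short arc of $J$ lying between its ends.

\medskip
Call the classes of the short arcs in $J$ \textit{atoms}. Every inner chord has an atom as its class, so $W(J)$ is spanned by $b$ and the atoms.

\medskip
FACT 4. Distinct atoms are orthogonal.

\medskip
Let $[x_1,y_1]$ and $[x_2,y_2]$ be short arcs of $J$ with different classes. By Fact 2 we may assume $y_1\le x_2$. If $y_1<x_2$, their chords are apart. If $y_1=x_2$, take a chord from a vertex of $(x_1,y_1)$. By Facts 2 and 3 its other end is outside $[x_1,y_2]$, so it is apart from $x_2y_2$. This proves Fact 4.

A short arc of $J$ whose class is not orthogonal to $b$ must start at $p$ or end at $q$. There are at most two such arcs. We now distinguish three cases.

\medskip
\textit{Case 1. $b$ is an atom.} There is then another atom. List the short arcs of $J$ from left to right, and take two consecutive ones of which exactly one has class $b$. By symmetry we may assume that it is the left one. It is then $[p,y_1]$, and the next is $[x_2,y_2]$, of class $a\ne b$, with $y_1\le x_2$. The arc $P=(p,y_2)$ contains no chord. Let $K=L-[p,y_2]$ and $X=P\cup K$. The space $W(X)$ is spanned by the classes of the chords in $K$ and by the sums of two classes of $P$--$K$ chords.

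Chords in $K$ are apart from $py_1$ and $x_2y_2$, so they are orthogonal to $a+b$. By Facts 2 and 3, a chord from $(p,y_1)$ has class $b$ and ends in $K$. Likewise a chord $u'c'$ from $u'\in(x_2,y_2)$ has class $a$ and ends in $K$. Thus $a+b\in W(X)$. Since $a\cdot b=0$, the chord $u'c'$ does not cross $pq$, and so $c'\in(y_2,q]$.

Now let $wc$ be any chord with $w\in P$ and $c\in K$. If $c\in J$, its class is $a$, by Facts 2 and 3. If $c\notin J$, it crosses $pq$, so $[wc]\cdot b=1$. Its class is then not $a$, so $w\le x_2$ by Fact 2. Hence it is apart from $u'c'$, and $[wc]\cdot a=0$. In both cases $[wc]\cdot(a+b)=1$. Therefore $a+b$ is orthogonal to $W(X)$, a contradiction.

\medskip
\textit{Case 2. $b$ is not an atom, and some atom $a$ is orthogonal to $b$.} Let $b_0$ be the sum of $b$ and the atoms not orthogonal to $b$. Then $b_0$ is orthogonal to every atom. It is nonzero, since $b$ is not an atom and $b\cdot b=1$ prevents $b$ from being a sum of zero or two atoms. Lemma 2.2 applied to $J$ gives $b_0\cdot b_0=1$.

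Let $[x,y]$ be the leftmost short arc of class $a$, and take a chord $uc$ with $u\in(x,y)$. It has class $a$, so it does not cross $pq$, and $c\in J$. By Fact 3 and the choice of $[x,y]$, we have $c>y$.

Put $X=[p,y)\cup(y,q]$. By Facts 2 and 3, the chords joining these two arcs are $pq$ and chords of class $a$, one of which is $uc$. No chord within $[p,y)$ has class $a$, by the choice of $[x,y]$. No chord within $(y,q]$ has class $a$, since it is apart from $xy$. Moreover, a short arc of $J$ containing $y$ has class $a$, by Facts 2 and 3 applied to $xy$ and $uc$. So every other atom is the class of a chord within one of the two arcs.

It follows that $W(X)$ is spanned by $a+b_0$ and the atoms other than $a$. The nonzero vector $a+b_0$ is orthogonal to all of these, a contradiction.

\medskip
\textit{Case 3. $b$ is not an atom, and every atom has product $1$ with $b$.} If there were only one atom $a$, then $a+b$ would be orthogonal to $W(J)$. So $J$ has exactly two short arcs, $[p,y_1]$ and $[x_2,q]$, with distinct classes $a_1$ and $a_2$. The arc $(p,q)$ contains no chord.

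Take chords $uc$ and $u'c'$ with $u\in(p,y_1)$ and $u'\in(x_2,q)$. They have classes $a_1$ and $a_2$. By Facts 2 and 3, neither $uq$ nor $pu'$ is a chord, so $c,c'\notin J$. By Fact 1, $c\ne c'$, and by Fact 4 the two chords do not cross. Hence the cyclic order is
\[ p,\ u,\ u',\ q,\ c',\ c. \]
By Fact 1, all chords from $c$ to $[p,q)$ have class $a_1$, and all chords from $c'$ to $(p,q]$ have class $a_2$. (For the chords at $p$ and $q$, use the arcs $[p,y_1)$ and $(x_2,q]$.) In particular, $u'c$ and $uc'$ are not chords.

If $qc$ were not a chord, $W(\{v,p,q,u,c\})$ would be spanned by $a_1$ and $b$, and $a_1+b$ would be orthogonal to it. So $qc$ is a chord, and by symmetry so is $pc'$. Put $h=[qc]$ and $h'=[pc']$. The chord $qc$ crosses both $pc'$ and $u'c'$, while $pc'$ is apart from $x_2q$. Thus
\[ h\cdot h'=1,\qquad h\cdot a_2=1,\qquad h'\cdot a_2=0. \]

In particular $h+a_2$ is nonzero, and it is orthogonal to $h$ and $a_2$. Apply Lemma 2.2 to $\{v,q,u',c,c'\}$. We find that $cc'$ is a chord, and that its class $g$ satisfies $g\cdot(h+a_2)=1$. As $cc'$ is apart from $x_2q$, this gives $g\cdot a_2=0$ and $g\cdot h=1$. By symmetry $g\cdot a_1=0$ and $g\cdot h'=1$.

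Finally put $X=[p,u']\cup\{c,c'\}$. The chords within $[p,u']$ have class $a_1$, and one of them is $py_1$. Use the spanning tree formed by the arc $[p,u']$ and the edges $uc$ and $u'c'$. Its fundamental circuits show that $W(X)$ is spanned by
\[ a_1,\qquad h'+a_2,\qquad g+a_2. \]
The vector $g+a_2$ is orthogonal to all three. It is nonzero, since $(g+a_2)\cdot a_2=1$. This contradiction completes the proof. \eop

\begin{lemma}
Every coherent triangulation of genus at least $2$ has a triangle which splits the surface.
\end{lemma}

\pf Let $G$ be a counterexample with the fewest vertices. A separating nonfacial triangle would bound a disc, and deleting the interior vertices of that disc would give a smaller counterexample, by Lemma 2.1(b). So $G$ is prime.

Suppose that some edge $e=uv$ lies in no nonfacial triangle. By Lemma 2.1(c) and minimality, $G/e$ has a splitting triangle $T$. If $T$ is the image of a triangle of $G$, that triangle also splits the surface. Otherwise $T$ is the image of a chordless circuit of length 4 through $e$. This circuit splits the surface, contrary to Lemma 2.3.

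So every edge lies in a nonfacial triangle. By Lemma 2.4 and the connectedness of $G$, all nonfacial triangles have the same class $a$. Since $a\cdot a=1$, any two of them share a vertex. Fix one of them, $T$. By Lemma 2.2, $W(V(G)-V(T))=a^\perp\ne0$. So $G-T$ has a circuit $B$ whose class is neither $0$ nor $a$. In particular $B$ has length at least 4.

For each edge of $B$ choose a nonfacial triangle containing it. The third vertex of that triangle is in $T$, and vertex-disjoint edges of $B$ have the same third vertex. If $|B|\ge5$, it follows that all edges of $B$ have the same third vertex. If $|B|=4$, two opposite edges do. In either case some vertex of $T$ is adjacent to every vertex of $B$. Then $B$ is a mod 2 sum of triangles, and its class is $0$ or $a$, a contradiction. \eop

\noindent\textit{Proof of Theorem 2.2.}\quad Sufficiency follows from Lemma 2.1(a) and (b). Conversely, by Lemmas 2.5 and 2.1(b), a coherent triangulation of genus at least 2 is a sum of two coherent triangulations of smaller genus. The result follows by induction. \eop

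\noindent\textit{Regular Matroids}\medskip

We use two theorems of Seymour. First, an internally 4-connected regular matroid is graphic, cographic or $R_{10}$ [11]. Second, if three elements of an internally 4-connected binary matroid lie in no common circuit, then they form a cocircuit or the matroid is graphic [12].

\medskip
\noindent\textit{Proof of Theorem 2.1.}\quad If $G$ triangulates the projective plane, the natural map is a circuit injection by Lemma 2.1(a). It is nontrivial because, by Euler's formula, the cycle matroid of the dual graph has rank one less than $M^*(G)$.

Conversely, let $f:M\to H$ be nontrivial. Any two edges of $H$ lie on a circuit of length at least 3, so $H$ is simple. By [9], $M$ is not graphic. By Lemma 1.1, every star is a cocircuit of $M$, and so has at least three elements. No three elements of a star lie in a common circuit. Seymour's second theorem therefore shows that every star is a triad. Since $R_{10}$ has no triads, his first theorem gives $M=M^*(G)$ for a simple 3-connected graph $G$.

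The stars of $H$ are now distinct triangles of $G$, and each edge lies in exactly two of them. Attach a disc to each of these triangles. For each vertex $x$ of $G$, the edges at $x$ form a bond of $G$, and hence a circuit of $H$. This says that the discs at $x$ form a single cycle around $x$. We have obtained a triangulation of a closed surface. Its dual graph is $H$, and it is coherent.

A splitting triangle would give a 3-separation of $M$ with more than three elements on each side. So the genus is at most 1, by Lemma 2.5. It is not 0, because $M$ is not graphic. \eop

\begin{corollary}
Let $G$ be a simple 4-connected graph. There is a graph on the same edges in which every bond of $G$ is a circuit if and only if $G$ is planar or triangulates the projective plane.
\end{corollary}

\pf The matroid $M^*(G)$ is regular and internally 4-connected. By Whitney's criterion it has a trivial circuit injection onto a graph exactly when $G$ is planar. Theorem 2.1 describes the nontrivial ones. \eop

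\rem Regularity is needed in Theorem 2.1. The 15 cuts of $K_6$ with shores of sizes 2 and 4 are the circuits of the dual of $PG(3,2)$, which is internally 4-connected. They are bonds of $K_6$, so this matroid also has a nontrivial circuit injection onto the Petersen graph. We have not classified the nonregular examples, nor the 3-connected regular examples which are not internally 4-connected. Theorem 1.1 applies to all of them, and Theorem 2.2 determines those in which $M$ is cographic and $H$ is cubic.

\begin{center}
\textbf{REFERENCES}
\end{center}
\begin{enumerate}
\item R. E. BIXBY, A strengthened form of Tutte's characterization of regular matroids, \textit{J. Combin. Theory Ser. B} \textbf{20} (1976), 216--221.
\item R. E. BIXBY AND W. H. CUNNINGHAM, Matroids, graphs, and 3-connectivity, in ``Graph Theory and Related Topics,'' pp. 91--103, Academic Press, New York, 1979.
\item Y. CHENG AND A. SGUEGLIA, The perfect 1-factorisation conjecture holds asymptotically, arXiv:2607.09459.
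\item C. CRENSHAW AND J. OXLEY, Ordering circuits of matroids, \textit{Electron. J. Combin.} \textbf{29} (2022); arXiv:2203.08305.
\item B. MOHAR AND C. THOMASSEN, ``Graphs on Surfaces,'' Johns Hopkins Univ. Press, Baltimore, 2001 (for the surface topology used in Chapter 2).
\item J. OXLEY, ``Matroid Theory,'' 2nd ed., Oxford Univ. Press, Oxford, 2011.
\item J. H. SANDERS, Circuit preserving edge maps II, \textit{J. Combin. Theory Ser. B} \textbf{42} (1987), 146--155; arXiv:1712.02891.
\item J. H. SANDERS, A theorem on matroid homomorphism, arXiv:1711.08096.
\item J. H. SANDERS AND D. SANDERS, Circuit preserving edge maps, \textit{J. Combin. Theory Ser. B} \textbf{22} (1977), 91--96.
\item P. D. SEYMOUR, Disjoint paths in graphs, \textit{Discrete Math.} \textbf{29} (1980), 293--309.
\item P. D. SEYMOUR, Decomposition of regular matroids, \textit{J. Combin. Theory Ser. B} \textbf{28} (1980), 305--359.
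\item P. D. SEYMOUR, Triples in matroid circuits, \textit{European J. Combin.} \textbf{7} (1986), 177--185.
\item D. K. WAGNER, A circuit characterization of graphic matroids, \textit{J. Combin. Theory Ser. B} \textbf{118} (2016), 284--290.
\item H. WHITNEY, Non-separable and planar graphs, \textit{Trans. Amer. Math. Soc.} \textbf{34} (1932), 339--362.
\item H. WHITNEY, 2-isomorphic graphs, \textit{Amer. J. Math.} \textbf{55} (1933), 245--254.
\end{enumerate}

\end{document}
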